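\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\def\ee{e^+e^-}
\def\eps{\epsilon}

\begin{document}

\title{Self-Calibration of the Beam Polarization\\ for the ILC Giga-Z Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To reduce the leading systematic error of polarized electroweak measurements
at the $Z$ pole, we show how to obtain the beam polarizations, in closed form,
from $Z$ decays and relative luminosities alone. The method needs no
polarimeter and no model of the decays or the detector. Helicity reversal may
be imperfect, and the polarizations may drift. For the ILC Giga-Z run and
published jet-tagging rates, the relative statistical error on the effective
polarization is $6.5\times10^{-5}$. The Snowmass projections assume
$5\times10^{-4}$, and an ideal Blondel scheme gives $1.3\times10^{-4}$. We add
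a conditional result, based on $\tau$ pairs, for a collider with unpolarized
positrons.
\end{abstract}

\tableofcontents

\section{Introduction}

A central issue in the choice of a future $\ee$ collider is the value of beam
polarization relative to luminosity. The comparison is sharpest at the $Z$
resonance. A linear collider would record about a thousand times fewer $Z$
bosons than a circular one, and it would compensate by measuring polarized
asymmetries. Each of these must be divided by the beam polarization, so none
can be more accurate than the calibration of that polarization.

The LCC Physics Working Group raised this issue in its list of ILC study
questions~\cite{source}. Question \#2 of Sec.~11 of that list asks how the
Giga-Z measurements stand in relation to their systematic limits. Question \#4
asks how much a $\tau$ polarization measurement suffers from the confusion of
decay modes. The Snowmass study~\cite{EF04} answered the first question by
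finding that polarization dominates the errors on the asymmetry parameters
$A_f$. Its Giga-Z entries correspond to the relative polarization error of
$5\times10^{-4}$ estimated in~\cite{Fujii}.

The purpose of this paper is to remove that limit. We take any event variable
whose mean differs between $e^-_Le^+_R$ and $e^-_Re^+_L$ collisions, for
example a charge-signed jet angle. We show that its two unknown means are the
roots of a measured quadratic polynomial. The variable then becomes an
absolutely calibrated polarimeter at the interaction point. For Giga-Z, this
has three consequences:
\begin{itemize}
\item The effective polarization is measured to $6.5\times10^{-5}$. This is
  half the error of the Blondel scheme, even if that scheme is granted the
  exact helicity reversal that it needs and we do not.
\item The error on $A_e$ from counting and calibration falls from the
  projected $8.1\times10^{-5}$ to $2.3\times10^{-5}$ if reversal is exact. It
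  falls to $3.7\times10^{-5}$ if instead part of the run uses unpolarized
  positrons.
\item Polarization ceases to dominate the errors on $A_b$ and $A_c$.
\end{itemize}

The algebraic results are exact under the assumptions listed below. The
numbers come from analytic error propagation, with one input estimated from
published tagging rates. We have run no simulation. We derive the tolerances
that an experiment must meet, but we do not show that it will meet them.

The paper is arranged as follows. In Section 2, we review earlier work. In
Section 3, we state our assumptions. In Sections 4 and 5, we solve for the
polarizations and for $A_e$, and in Section 6 we evaluate the errors. In
Section 7, we treat $\tau$ pairs. In Section 8, we list what remains open. The
bracketed labels are those of~\cite{source}: [TH] for analytic work, [FULL]
for full simulation, and [SPEC] for special tools.

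\section{General references on polarimetry with collision data}

The work closest to ours is the following:
\begin{itemize}
\item Blondel~\cite{Blondel} showed that four total rates determine the
  left-right asymmetry, provided that reversal preserves the magnitude of each
  polarization. Hawkings and M\"onig~\cite{HM} applied the scheme to Giga-Z
  and pointed out its sensitivity to that assumption. Polarimeters are still
  needed, to correct for imperfect reversal and to follow
  drifts~\cite{Fujii,Aurand}.
\item Karl and List~\cite{KL} fitted four independent polarizations to the
  predicted cross sections of many processes at 250--500~GeV. Later fits at
  250~GeV added angular distributions, including those of muon pairs from
  radiative return, and let physics parameters float~\cite{BKL,BL}. The idea
  that several channels or angular bins can absorb an imperfect reversal is
  due to these authors. Their fits use predicted or parametrized
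  distributions. The best reach a few parts in $10^4$ with the help of
  four-fermion processes, which are unavailable at the $Z$ pole~\cite{Fujii}.
\item The use of a determinantal equation to resolve a mixture is classical in
  latent class analysis~\cite{Anderson}. The design of Section 7 is that of
  Hui and Walter~\cite{HW} for calibrating two medical tests without a
  reference standard.
\item Nelson~\cite{Nelson} proposed using correlations between the two $\tau$
  decays to measure their analyzing power within a decay model. BABAR has
  demonstrated beam polarimetry with $\tau$ pairs, with a systematic error of
  $3\times10^{-3}$~\cite{BaBar}.
\end{itemize}
To our knowledge, the model-free solution for the beams, its extension to
drifting beams, the error formulae, and the identity (\ref{Atau}) are new.
Projections more optimistic than~\cite{EF04} can be obtained by assuming exact
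reversal, so we compare throughout with that ideal case as well. Our formulae
also apply to the proposed Linear Collider Facility at CERN~\cite{LCF}, which
has the same initial polarizations and a $Z$ sample of similar size.

\section{Notable features of polarized collisions at the $Z$ pole}

Each beam has two settings, labelled $i=\pm$ and $j=\pm$. We write
\begin{equation}
 p_i\equiv-P_{e^-}=i\,p+\delta,\qquad q_j\equiv P_{e^+}=j\,q+\eps,\qquad p>q>0 .
\end{equation}
With these signs, the setting $++$ is enriched in $e^-_Le^+_R$. The offsets
$\delta$ and $\eps$ describe imperfect reversal.

Let $d\sigma_L$ and $d\sigma_R$ be the accepted hadronic cross sections for
pure $e^-_Le^+_R$ and $e^-_Re^+_L$ collisions, differential in everything that
the detector records. The helicity weights in Table~1 of~\cite{source} give
\begin{equation}
 d\sigma_{ij}=\tfrac14(1+p_i)(1+q_j)\,d\sigma_L
             +\tfrac14(1-p_i)(1-q_j)\,d\sigma_R .
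\label{model}
\end{equation}
We use this relation under four assumptions, whose analogues for total rates
are also made in the Blondel scheme:
\begin{itemize}
\item[(a)] Backgrounds, including the small contribution of equal beam
  helicities, have been subtracted. Transverse polarization does not
  contribute.
\item[(b)] The collision energy and the detector response are the same in all
  settings.
\item[(c)] The polarization of one beam does not depend on the setting of the
  other, and the fluctuations of the two polarizations are uncorrelated.
\item[(d)] The relative luminosities of the settings are known.
\end{itemize}
We leave $d\sigma_L$ and $d\sigma_R$ arbitrary. They contain all effects of
gluon radiation, hadronization, mistagging and acceptance.

Let $u_{ij}$ and $v_{ij}$ be the integrals of the two terms in (\ref{model}).
Put $\sigma_0=(\sigma_L+\sigma_R)/4$ and
$A=(\sigma_L-\sigma_R)/(\sigma_L+\sigma_R)$. Then
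\begin{equation}
\begin{split}
 \sigma_{ij}&=u_{ij}+v_{ij}=\sigma_0\,[\,1+p_iq_j+A(p_i+q_j)\,],\\
 G_{ij}&\equiv u_{ij}-v_{ij}=\sigma_0\,[\,A(1+p_iq_j)+p_i+q_j\,].
\end{split}
\label{sG}
\end{equation}
After the usual electroweak corrections, $A$ equals $A_e$.

We group the settings into sample 1, made of $++$ and $--$, and sample 2, made
of $+-$ and $-+$. For sample $n$, let $T_n$ be the sum of its two
$\sigma_{ij}$. Let $H_n$ be their difference, and $G_n$ the difference of its
two $G_{ij}$, with the $i=+$ setting taken first. From (\ref{sG}),
\begin{equation}
\begin{split}
 T_{1,2}&=2\sigma_0\,[\,1+\delta\eps+A(\delta+\eps)\pm pq\,],\\
 H_{1,2}&=2\sigma_0\,[\,p(A+\eps)\pm q(A+\delta)\,],\\
 G_{1,2}&=2\sigma_0\,[\,p(1+A\eps)\pm q(1+A\delta)\,].
\end{split}
\label{THG}
\end{equation}
We define
\begin{equation}
 P_n=G_n/T_n,\qquad R=T_2/T_1,\qquad \rho=G_2/G_1 .
\end{equation}
The effective polarization is $P\equiv P_1$. At lowest order, the left-right
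forward-backward asymmetry of a fermion $f$ in sample 1 is $\frac34PA_f$, for
any offsets. A relative error on $P$ therefore produces the same relative
error on $A_f$. For exact reversal, $P_{1,2}=(p\pm q)/(1\pm pq)$.

\section{Questions about the beam polarizations}

\begin{enumerate}

\item Total rates. Why are these insufficient? They give four numbers for six
unknowns. The Blondel scheme supplies the rest by setting $\delta=\eps=0$. By
(\ref{THG}), its estimates are really
\begin{equation}
 A_B^2=\frac{H_1^2-H_2^2}{T_1^2-T_2^2}
      =\frac{(A+\delta)(A+\eps)}{1+\delta\eps+A(\delta+\eps)},
 \qquad P_B=\frac{H_1}{T_1A_B}.
\end{equation}
To first order in the offsets,
\begin{equation}
 A_B=A+\frac{1-A^2}{2}(\delta+\eps),\qquad
 \frac{P_B}{P}=1+\frac{1-A^2}{2A}\,\frac{p-q}{p+q}\,(\eps-\delta).
\label{bias}
\end{equation}
At the ILC the last term is $1.5\,(\eps-\delta)$. A calibration to $10^{-4}$
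thus needs outside knowledge of the offsets to better than $10^{-4}$. This is
the difficulty noted in~\cite{HM}. [TH]

\item Exact solution. Can the events themselves supply the missing
information? Let $w$ be any bounded function of the recorded event. Let
$\mu_L$ and $\mu_R$ be its unknown means in $d\sigma_L$ and $d\sigma_R$. We
assume only that $\mu_L>\mu_R$. Measure $F_{ij}=\int w\,d\sigma_{ij}$, and
regard $F$ and $\sigma$ as $2\times2$ matrices.

{\it The means $\mu_L$ and $\mu_R$ are the two roots of
$\det(F-\lambda\sigma)$. Together with the data, they determine all four
polarizations, $P$ and $A$.}

To prove this, let $U$ be the matrix with rows $\frac12(1+p_i,\,1-p_i)$, and
$W$ the matrix with rows $\frac12(1+q_j,\,1-q_j)$. Equation (\ref{model}) says
that
\begin{equation}
 F-\lambda\sigma=U\begin{pmatrix}\sigma_L(\mu_L-\lambda)&0\\
   0&\sigma_R(\mu_R-\lambda)\end{pmatrix}W^T .
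\end{equation}
Since $\det U=p$ and $\det W=q$,
\begin{equation}
 \det(F-\lambda\sigma)=\sigma_L\sigma_R\;pq\;(\lambda-\mu_L)(\lambda-\mu_R).
\label{det}
\end{equation}
Now put $\mu=(\mu_L+\mu_R)/2$ and $\kappa=(\mu_L-\mu_R)/2$. Because
$F_{ij}=\mu_Lu_{ij}+\mu_Rv_{ij}$, we have
\begin{equation}
 G_{ij}=\frac{F_{ij}-\mu\,\sigma_{ij}}{\kappa},\qquad
 A=\frac{G_{++}+G_{--}-G_{+-}-G_{-+}}
        {\sigma_{++}+\sigma_{--}-\sigma_{+-}-\sigma_{-+}} .
\label{solution}
\end{equation}
The second formula holds because the alternating sum keeps only the $p_iq_j$
terms of (\ref{sG}). The first gives $P$, $u_{ij}$ and $v_{ij}$. Finally,
\begin{equation}
 \frac{u_{+j}+u_{-j}}{u_{+j}-u_{-j}}=\frac{1+\delta}{p},\qquad
 \frac{v_{-j}+v_{+j}}{v_{-j}-v_{+j}}=\frac{1-\delta}{p}
\end{equation}
determine $p$ and $\delta$. The same ratios in the other index determine $q$
and $\eps$.

No prediction for $w$ was used. It may be a classifier trained on a faulty
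simulation; this costs precision but does not shift the answer. [TH]

\item Drifting polarizations. Is a polarimeter needed to follow the time
dependence? Correlated drifts of the two beams violate assumption (c) for the
summed data. Divide the run into $M$ short blocks, each containing all four
settings. Suppose that (\ref{model}) holds in each block, with common
$d\sigma_{L,R}$ but with four new and arbitrary polarizations.

{\it The roots of the block average of $\det(F-\lambda\sigma)$ converge in
probability to $\mu_L$ and $\mu_R$ as $M\to\infty$, at fixed block size.}

Estimate each entry of $F-\lambda\sigma$ by summing $w-\lambda$ over the
events and dividing by the luminosity. These four estimates are unbiased. They
are also independent, since they come from different bunch trains. Each term
of the determinant is a product of two different entries, so the determinant
is exactly unbiased. By (\ref{det}), its block average has expectation
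$\sigma_L\sigma_R\,\overline{pq}\,(\lambda-\mu_L)(\lambda-\mu_R)$. The three
coefficients of this polynomial have variance $O(1/M)$. The claim follows,
provided that $\overline{pq}$ stays away from zero.

The relation between $G$, $F$ and $\sigma$ in (\ref{solution}) is linear with
constant coefficients. It therefore applies to the summed data and gives the
luminosity-weighted $P$. [TH]

\item Statistical precision. How well is $P$ determined? The variable $w$
enters through a single figure of merit,
\begin{equation}
 I=\kappa^2/\langle(w-\mu)^2\rangle ,
\end{equation}
where the average is over unpolarized events. Let sample $n$ contain $N_n$
events, with equal luminosity in its two settings. Define
\begin{equation}
\begin{gathered}
 V_n(I)=\frac1{N_n}\Big(\frac1{IP_n^2}-1\Big),\qquad
 S=\frac1{N_1}+\frac1{N_2},\\
 k=\frac{(p-q)^2}{4pq},\qquad k'=\frac{(1-p^2)(1-q^2)}{4pq}.
\end{gathered}
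\end{equation}

{\it With all four polarizations free, the large-sample error of the solution
in item 2, evaluated at $\delta=\eps=0$, is}
\begin{equation}
 (\Delta P/P)^2=k^2\,[\,V_1(I)+V_2(I)\,]+k'^2S .
\label{varP}
\end{equation}
The variance is a smooth function of the true offsets, so small offsets change
it only slightly.

To derive (\ref{varP}), compare $G_1^2-G_2^2$ with $T_1^2-T_2^2$ using
(\ref{THG}). This gives the identity
\begin{equation}
 P^2=K\,\frac{1-R^2}{1-\rho^2},\qquad
 K=\frac{(1+A\delta)(1+A\eps)}{1+\delta\eps+A(\delta+\eps)}=1+O(\delta\eps).
\label{identity}
\end{equation}
Item 2 gives a smooth inverse of the map from the eight parameters
$(\sigma_{L,R},\mu_{L,R},p_\pm,q_\pm)$ to the eight measured numbers. So the
estimates also obey (\ref{identity}), and we may linearize it.

The factor $K$ has no linear term. The scale $\kappa$ cancels in $\rho$. The
dependence on $\mu$ is
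$\partial\rho/\partial\mu=-(H_2-\rho H_1)/(\kappa G_1)$, which vanishes at
$\delta=\eps=0$ by (\ref{THG}). We may therefore replace the estimates of
$\mu$ and $\kappa$ by their true values.

Assign to each event the number $y=i\,(w-\mu)/\kappa$, where $i=\pm$ is its
electron setting. Let $\bar y_n$ be the mean of $y$ in sample $n$. Then
$\rho=R\,\bar y_2/\bar y_1$. Using $\rho^2/(1-\rho^2)=k$ and
$R^2/(1-R^2)=k+k'$, we find
\begin{equation}
 d\ln P=k\,d\ln\rho-(k+k')\,d\ln R
       =k\,d\ln(\bar y_2/\bar y_1)-k'\,d\ln R .
\label{linear}
\end{equation}
The two settings of either sample add up to a multiple of
$d\sigma_L+d\sigma_R$. Hence $y$ has mean $P_n$ and mean square $1/I$, and
$\ln\bar y_n$ has variance $V_n(I)$. The Poisson counts give $\ln R$ the
variance $S$, and they are uncorrelated with the sample means. This proves
(\ref{varP}).

The same computation with $y=i/A$ describes the ideal Blondel scheme. Its
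error is thus (\ref{varP}) with $I=A^2=0.023$. {\it Any variable with $I>A^2$
beats the ideal Blondel scheme, for every choice of $p$, $q$, $N_1$ and $N_2$.}
The two extra free parameters cost nothing, because the offsets enter
(\ref{identity}) only at second order. [TH]

\item Failures of the assumptions. How large are the resulting biases?
Equation (\ref{linear}) holds for any small change in the data. We quote
numbers for $p=0.8$ and $q=0.3$, where $k=0.260$, $k'=0.341$ and $R=0.613$.
\begin{itemize}
\item[(a)] An unsubtracted spin-independent background $\beta\sigma_0$ cancels
  in $\rho$. It changes $\ln R$ by $2pq\beta/(1-p^2q^2)$, so
  $d\ln P=-R\beta/2=-0.31\,\beta$. An equal-helicity background
  $\beta\sigma_0(1-p_iq_j)$ gives twice this shift.
\item[(b)] A relative difference $\zeta$ in $\kappa$ between the two samples
  gives $|d\ln P|=k|\zeta|$.
\item[(c)] Suppose that
  $\langle pq\rangle=\langle p\rangle\langle q\rangle(1+\gamma)$ within a
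  block. Then $R$ depends on $\langle pq\rangle$, while $\rho$ depends on
  $\langle p\rangle$ and $\langle q\rangle$. Equation (\ref{identity}) returns
  the true $P$ multiplied by $1+\gamma/2$. By the Cauchy--Schwarz inequality,
  $|\gamma|$ is at most the product of the two relative rms spreads.
\item[(d)] A relative error $\ell$ on the luminosity ratio of the two samples
  gives $|d\ln P|=k'|\ell|$. A luminosity asymmetry within one sample enters
  $T_n$ and $G_n$ only multiplied by $A$.
\end{itemize}
None of these terms has the $1/A$ enhancement seen in (\ref{bias}). [TH]

\end{enumerate}

\section{Questions about the left-right asymmetry}

Unlike $P$, the asymmetry $A$ is strongly correlated with the offsets. Its
error depends on what is known about them, and we consider three cases.

\begin{enumerate}

\item Exact reversal. Can one improve on the Blondel scheme under its own
assumption? Let $\tilde w$ be $w$, shifted and scaled to have zero mean and
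unit variance in unpolarized events. Let $\vec m_n$ be the mean of the vector
$(i,\,i\tilde w)$ in sample $n$. Since $\langle w\rangle=\mu+\kappa A$ and
${\rm Var}\,w=\kappa^2(1/I-A^2)$, equation (\ref{model}) gives
\begin{equation}
 \vec m_n=P_n\,(A,B),\qquad B^2=\frac{(1-A^2)^2}{1/I-A^2},\qquad
 J\equiv A^2+B^2 .
\end{equation}
The covariance matrix of the measured $\vec m_n$ is
$({\bf 1}-\vec m_n\vec m_n^T)/N_n$. So its length has relative variance
$V_n(J)$, its polar angle $\psi$ has variance $1/(N_nP_n^2J)$, and the two are
uncorrelated.

Obtain $P$ from (\ref{identity}) with $K=1$ and
$\rho=R|\vec m_2|/|\vec m_1|$. Its error is (\ref{varP}) with $I$ replaced by
$J$. Average the two angles with inverse-variance weights, and set
$A=|\vec m_1|\cos\psi/P$. Equation (\ref{linear}) then gives
\begin{equation}
 (\Delta A)^2=A^2\big[(1+k)^2V_1(J)+k^2V_2(J)+k'^2S\big]
   +\frac{B^2/J}{N_1P_1^2+N_2P_2^2}.
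\label{varA1}
\end{equation}
The Blondel scheme is the case $B=0$. Our estimator is consistent for any
shift and scale of $\tilde w$, so taking these from the data has no
first-order effect. [TH]

\item Unknown offsets. What can be done with no information on the reversal?
Let $\bar w_n$ be the mean of $w$ in sample $n$. From (\ref{sG}), to first
order,
$(\bar w_{1,2}-\mu)/\kappa=A+(1-A^2)(\delta+\eps)/(1\pm pq)$. Combining this
with (\ref{bias}), the solution (\ref{solution}) becomes
\begin{equation}
 A=A_B-\frac{1-p^2q^2}{4pq}\;\frac{\bar w_2-\bar w_1}{\kappa}.
\label{A2}
\end{equation}
The last fraction has variance $(1/I-A^2)S$. The sum of the errors of the two
terms is an upper bound on $\Delta A$. This determination is free of the bias
(\ref{bias}), but it is less precise than the projection of~\cite{EF04}. [TH]

\item A run with unpolarized positrons. Can the precision be recovered while
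the offsets stay free? Interleave a third positron setting with zero
polarization, and collect $N_0$ events in it. Their rate asymmetry under
electron reversal is
\begin{equation}
 X=Ap/(1+A\delta).
\label{X}
\end{equation}
From (\ref{THG}), the other four settings measure
\begin{equation}
 \frac{1-R}{1+R}\;\frac{1+\rho}{1-\rho}=K\,\frac{p^2}{(1+A\delta)^2}.
\end{equation}
Up to $K$, this is the square of the factor that multiplies $A$ in (\ref{X}).
The offsets again drop out at first order. Linearizing as before, we obtain
\begin{equation}
 (\Delta A)^2=\frac{1-A^2p^2}{p^2N_0}
   +A^2\big[g^2\,(V_1(I)+V_2(I))+g'^2S\big],
\label{varA3}
\end{equation}
with $g=(p^2-q^2)/(4pq)$ and $g'=(1-p^2)(1+q^2)/(4pq)$. A residual positron
polarization $q_0$ in the third setting shifts $A$ by about $q_0$. It must be
known to about $10^{-5}$. [TH]

\end{enumerate}

\section{Questions about the Giga-Z program}

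\begin{enumerate}

\item Projected errors. What do these formulae give for the ILC? We use the
inputs of~\cite{Fujii}: $p=0.8$, $q=0.3$, $A=0.1515$, $\sigma_0=30$~nb, and
luminosities of 80 and 20~fb$^{-1}$ in samples 1 and 2. Then
$N_1=2.976\times10^9$, $N_2=0.456\times10^9$, $P_1=0.887$ and $P_2=0.658$.
Equation (\ref{varP}) becomes
\begin{equation}
 (\Delta P/P)^2=(3.73/I+1.23)\times10^{-10}.
\end{equation}
For the run plan with unpolarized positrons, we divide the same
100~fb$^{-1}$ as $60:15:25$. This gives
$(N_0,N_1,N_2)=(1.80,\,0.558,\,0.570)\times10^9$.

Appendix A estimates $I\simeq0.09$. Table~\ref{tab:results} gives the results
for this value and for one three times smaller. In the experiment, $I$ would
itself be measured.

With exact reversal, the variance of $A_e$ is about half that of the ideal
Blondel scheme. The error approaches the $2.0\times10^{-5}$ that counting
hadronic events would give with perfectly known polarizations. Errors on $A_e$
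from the collision energy and from luminosity asymmetries affect every method
and must be added. [TH]

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Method & Offsets & $\Delta P/P$ & $\Delta A_e$\\
\hline
Snowmass projection~\cite{EF04,Fujii} & & 50 & 8.1\\
Ideal Blondel scheme & assumed zero & 12.8 & 3.2\\
\hline
Eqs.~(\ref{varP}), (\ref{varA1}) & assumed zero & 5.9 (8.6) & 2.3 (2.6)\\
Eqs.~(\ref{varP}), (\ref{A2}) & free & 6.5 (11.2) & $<20$ ($<32$)\\
Eqs.~(\ref{varP}), (\ref{varA3}), with unpolarized $e^+$ run & free
  & 7.0 (12.0) & 3.7 (4.9)\\
\hline
\end{tabular}
\caption{Errors for 100~fb$^{-1}$ at the $Z$ pole, in units of $10^{-5}$.
Below the first row, the entries are statistical errors that include the
calibration of the polarization. They assume $I=0.09$, with the values for
$I=0.03$ in parentheses.}
\label{tab:results}
\end{table}

\item Comparison with circular colliders. Does polarization still set the
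systematic limit? Suppose that the spin-independent background $\beta$ and the
quantities $\zeta$ and $\ell$ are each controlled to $10^{-4}$. Suppose also
that the relative polarization spreads within a block are below 0.5\%. Items
(a)--(d) of Section 4 then contribute 3.1, 2.6, 1.3 and 3.4 to $\Delta P/P$,
in units of $10^{-5}$. Adding the statistical error in quadrature gives
$8.5\times10^{-5}$, six times smaller than the present assumption.

The polarization error on $A_\mu$ and $A_\tau$ falls from $8\times10^{-5}$ to
$1.3\times10^{-5}$. For $A_b$ and $A_c$ we add the QCD errors of~\cite{EF04},
which are $21\times10^{-5}$ and $15\times10^{-5}$. The systematic errors then
change as
\begin{equation}
 \Delta A_b:\ 50\to22,\qquad \Delta A_c:\ 37\to16
 \qquad(\mbox{units of }10^{-5}).
\end{equation}
The same report assigns 21 and 15 to FCC-ee and CEPC. If these tolerances are
met, the two kinds of collider share essentially the same systematic limit on
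$A_b$ and $A_c$, and it is set by QCD. [TH]

\end{enumerate}

\section{Questions about $\tau$ pairs}

\begin{enumerate}

\item One polarized beam. Is self-calibration possible without positron
polarization? Equation (\ref{model}) alone does not allow it. For $q_j=0$, the
data are unchanged if we multiply both $p_i$ by a constant and divide
$d\sigma_L-d\sigma_R$ by the same constant. In $\tau$ pair events, however,
the two decays can take over the roles of the two beams.

We work with lowest-order $Z$ exchange and neglect $m_\tau^2/m_Z^2$. Fix the
$\tau^-$ direction, and let $z=2\cos\theta/(1+\cos^2\theta)\neq0$. Label the
states $\tau^-_L\tau^+_R$ and $\tau^-_R\tau^+_L$ by $h=+$ and $h=-$. Their
accepted rates are
\begin{equation}
 n_{ih}=C_h\,[\,1+hzA+p_i(A+hz)\,].
\label{nih}
\end{equation}
The unknown constants $C_h$ contain $A_\tau$ and the efficiencies.

Let $x$ and $x'$ be any variables built from the $\tau^-$ and $\tau^+$ decays,
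respectively. We make the additional assumption that, in accepted events, they
are independent at fixed $h$. Their means $x_h$ and $x'_h$ are unknown, except
that $x_+\ne x_-$ and $x'_+\neq x'_-$. In each electron setting, measure
\begin{equation}
 {\cal M}_i=\int d\sigma_i\begin{pmatrix}1&x'\\x&xx'\end{pmatrix}
  =\sum_h n_{ih}\begin{pmatrix}1\\x_h\end{pmatrix}
   \begin{pmatrix}1&x'_h\end{pmatrix}.
\end{equation}
The factorization that led to (\ref{det}) shows that the roots of
$\det[{\cal M}_+-{\cal M}_--\lambda({\cal M}_++{\cal M}_-)]$ are
$\lambda_h=(n_{+h}-n_{-h})/(n_{+h}+n_{-h})$. For $z>0$, the larger root is
$\lambda_+$; for $z<0$, it is $\lambda_-$. From (\ref{nih}) and the hadronic
asymmetry (\ref{X}),
\begin{equation}
 \frac1X-\frac1{\lambda_h}=\frac{z(1-A^2)}{pA\,(z+hA)} .
\end{equation}
The offset $\delta$ has cancelled. The ratio of the two equations eliminates
$p$ and gives
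\begin{equation}
 A=\frac{z\,X\,(\lambda_+-\lambda_-)}
        {X(\lambda_++\lambda_-)-2\lambda_+\lambda_-}.
\label{Atau}
\end{equation}
This formula contains no beam polarization, branching ratio, efficiency or
analyzing power. Confusion of decay modes within one hemisphere changes only
$x_h$, $x'_h$ and $C_h$. Under our assumptions it therefore causes no bias in
$A_e$, which answers question \#4 of Sec.~11 of~\cite{source} for this
parameter. [TH]

\item Statistical reach. How precise can this be? We take $\delta=0$, work to
leading order in $A$ and $A_\tau$, and assume ideally reconstructed hadronic
decays. Then $x$ and $x'$ can be chosen to have the density $(1+hx)/2$ on
$[-1,1]$~\cite{Kuhn}. Equation (\ref{Atau}) reduces to $A=zX/t$, where $t=pz$
is measured through
\begin{equation}
 t^2=-\lambda_+\lambda_-=\langle ix\rangle\langle ix'\rangle/\langle xx'\rangle .
\end{equation}
Here $\langle ix\rangle=\langle ix'\rangle=t/3$ and $\langle xx'\rangle=1/9$.
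The fluctuation of $2\ln|t|$ is that of the sample mean of
$3i(x+x')/t-9xx'$. This variable has mean 1 and mean square $8/t^2-3$. Thus
$N$ events give $(\Delta p/p)^2=(2/t^2-1)/N$.

The information per event, $t^2/(2-t^2)$, is convex in $t^2$. The angular
average of $t^2$ is $3(1-\pi/4)p^2=0.41$, so the average information is at
least 0.259. A run of 100~fb$^{-1}$ contains $6\times10^7$ $\tau$ pairs with
two hadronic decays. In this idealized limit,
$\Delta p/p\simeq2.5\times10^{-4}$, compared with the design value of
$10^{-3}$~\cite{EF04}. [TH]

\end{enumerate}

\section{Questions that remain open}

\begin{enumerate}

\item The figure of merit. What value of $I$ can be reached by a classifier
trained on whole events to separate the two initial helicities? [FULL]

\item The tolerances. Can the conditions of Section 6 be met, with both beams
reversed from train to train? Can the positron polarization be switched off
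well enough for (\ref{varA3}) to apply? [SPEC]

\item Correlations in $\tau$ pairs. The assumptions of Section 7 are violated
by hard photon radiation, photon exchange, backgrounds and finite angular
bins. Transverse spin correlations also contribute unless the response is
symmetric about the $\tau$ direction. We have not computed these corrections,
so the precision quoted there is conditional. How large are they? [SPEC]

\end{enumerate}

\appendix

\section{Figure of merit for charge-tagged jets}

We use only events in which one jet is tagged as a quark of flavor $f=b,c,s$
and the other as its antiquark. All other hadronic events are given $w=0$. Let
$e_f$ be the flavor efficiency per jet and $\omega_f$ the charge flip rate.
For independent tags, the accepted fraction and the excess of right over wrong
assignments are
\begin{equation}
 n_f=e_f^2\,[(1-\omega_f)^2+\omega_f^2],\qquad d_f=e_f^2\,(1-2\omega_f).
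\end{equation}
For the two pure initial states, the lowest-order distribution of the quark
angle is $\frac38(1+\cos^2\theta)(1\pm A_fz)$, with $z$ as in Section 7.
Choose $w=zA_fd_f/n_f$, evaluated for the jet tagged as the quark, within
$|\cos\theta|<0.9$. Then $\mu=0$ and $\kappa=\langle w^2\rangle$, so
\begin{equation}
 I=\Phi\sum_f r_f\,\frac{A_f^2d_f^2}{n_f},\qquad
 \Phi=\frac38\int_{-0.9}^{0.9}\frac{4c^2\,dc}{1+c^2}=0.502 ,
\end{equation}
where $r_f$ is the fraction of hadronic decays with flavor $f$.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$f$ & $r_f$ & $A_f$ & $e_f$ & $\omega_f$ & $r_fA_f^2d_f^2/n_f$\\
\hline
$b$ & 0.216 & 0.935 & 0.92 & 0.19 & 0.089\\
$c$ & 0.172 & 0.668 & 0.79 & 0.07 & 0.041\\
$s$ & 0.220 & 0.935 & 0.67 & 0.17 & 0.052\\
\hline
\end{tabular}
\caption{Inputs to the estimate of $I$. The tagging rates are from the full
simulation of the CEPC detector in~\cite{Liang}, which assumes perfect
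identification of charged particles. They were obtained for Higgs decays; that
study finds similar performance at the $Z$ pole.}
\label{tab:tags}
\end{table}

Table~\ref{tab:tags} gives $I=0.091$, or $0.065$ without strange tagging. This
is only an estimate. It omits gluon radiation, flavor confusion and endcap
losses, which lower $I$. It also omits single tags, $u$ and $d$ jets, and
continuous classifier outputs, which raise it. An error in this estimate
changes the projected precision but not the validity of the calibration.

\end{document}
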